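\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\darb}{\mathcal{D}}
\newcommand{\inn}{\mathcal{B}}

\begin{document}
\title{Bianchi permutability in arbitrary symmetric $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi's permutability theorem is known for isothermic maps into
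self-dual symmetric $R$-spaces. We extend it to all symmetric
$R$-spaces by means of a duality of isothermic maps, and we
determine exactly which maps admit Bianchi quadrilaterals. They include
all nondegenerate isothermic submanifolds of maximal dimension.
A hexagon relation holds for every isothermic map.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}

Two Darboux transforms of an isothermic surface, with different
parameters, have a common Darboux transform. This is the permutability
theorem of Bianchi \cite{Bia}. Demoulin \cite{Dem} showed that the
fourth surface is found from the other three by prescribing a
cross-ratio.

Burstall--Donaldson--Pedit--Pinkall \cite{BDPP} (see also \cite{Don})
defined isothermic maps into any symmetric $R$-space $M$, that is, any
conjugacy class of parabolic subalgebras $\fp$ of a semisimple Lie
algebra with abelian nilradical $\fp^\perp$. Such a map $f$ comes with
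a closed $1$-form $\eta$ taking values in $f^\perp$. Its Darboux
transforms $\darb_mf$ are the $(\D+m\eta)$-parallel complements to
$f$, so they take values in the dual space $M^*$. The following parts
of their theory assume that $M=M^*$.
\begin{description}
\item[Quadrilaterals] Pointwise complementary Darboux transforms of
$f$ with distinct parameters have a common Darboux transform
\cite[Theorem~4.8]{BDPP}.
\item[Cubes] The quadrilaterals built from three Darboux transforms
close up to form a cube \cite[Theorem~4.9]{BDPP}.
\item[Christoffel transforms] These commute with Darboux transforms
\cite[Theorem~4.11]{BDPP}.
\end{description}
The assumption excludes every projective space other than a line, the
Grassmannians of $p$-planes in $(p+q)$-space with $p\neq q$, half of
the orthogonal Grassmannians and all the spaces of type $E_6$.

Since then, Clarke \cite{Cla} has discretised curved flats, Kemp
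\cite{Kem} has developed cyclide congruences and a semi-discrete
theory for isothermic submanifolds, and Cho--Leschke--Ogata \cite{CLO}
have treated equal parameters in $S^4$. We know of no permutability
theorem for iterated Darboux transforms in the excluded spaces.

\subsection*{Manifesto}

Our aim is to remove the self-duality hypothesis.

The connections $\D+t\eta$ depend on $\eta$ alone, and one $1$-form
may serve several maps, which we call \emph{companions}. For a curve in
$\R P^n$, for instance, $\eta$ has rank one. Its image is the curve and
its kernel is an isothermic curve of hyperplanes. We show that
every \emph{regular} isothermic map $f:\Sigma\to M$ has a unique
companion $f^\dagger:\Sigma\to M^*$. Regularity is an open rank
condition. It is inherited by Darboux transforms and holds for all
nondegenerate isothermic submanifolds of maximal dimension.

The transform $\inn_mf=\darb_mf^\dagger$ takes values in $M$ itself
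and is the usual Darboux transform when $M=M^*$. Our main result,
Theorem~\ref{th:main}, is that
\[
\inn_{m_2}\inn_{m_1}=\inn_{m_1}\inn_{m_2}
\]
in every symmetric $R$-space. If $f_i=\inn_{m_i}f$, the fourth map is
\[
f_{12}=\frac{m_1f_2-m_2f_1}{m_1-m_2},
\]
computed in the affine space of complements to $f^\dagger$. For
$M=S^n$, this is Demoulin's theorem with $f$ placed at infinity. The
cube theorem, in any dimension, and permutability with Christoffel
transforms extend as well.

We also find the limits of this result. Bianchi quadrilaterals exist
precisely when the tangent spaces of $f$ satisfy an algebraic condition
that we call \emph{tube type}, and this can fail for a nondegenerate
submanifold whose dimension is one less than the maximum. Nor can the
passage to companions be avoided: in every simple non-self-dual space,
two generic Darboux transforms of a map with non-zero quadratic form
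have no common Darboux transform. On the other hand, the relation
\[
\darb_{m_2}\darb_{m_0}\darb_{m_1}=\darb_{m_1}\darb_{m_0}\darb_{m_2}
\]
holds for generic transforms with no hypothesis on $M$ or on $f$.

\subsection*{Road-map}

The algebra is collected in \S\ref{sec:alg}. Much of it has
precedents. The identities of \S\ref{sec:hom} are variants of the
permutability formulae for simple factors of Terng--Uhlenbeck
\cite{TU}. The decomposition in \S\ref{sec:triples} is the Peirce
decomposition of Jordan theory \cite{Loo}. Over $\C$, the
correspondence of Proposition~\ref{th:flop} is the stratified Mukai
flop $T^*M\dashrightarrow T^*M^*$ \cite{Nam,CF}; we give a uniform
proof that includes the real forms.

In \S\ref{sec:dual} we construct $f^\dagger$, and in \S\ref{sec:perm}
we prove the permutability theorems. The converse results are in
\S\ref{sec:limits}. We do not consider equal parameters or discrete
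nets.

\section{Algebraic preliminaries}\label{sec:alg}

Let $\fg$ be a real non-compact semisimple Lie algebra with adjoint
group $G$ and Killing form $(\,,\,)$. Let $M$ be a symmetric $R$-space
for $G$ with dual $M^*$. We write $e^u$ for $\exp\ad u$ and take the
basic facts on these spaces from \cite[\S\S1--2]{BDPP}.

\subsection{Complementary pairs and homotheties}\label{sec:hom}

The subalgebras complementary to $\fp\in M$ form a dense open set
$\Omega_\fp\subset M^*$ on which $\exp\fp^\perp$ acts simply
transitively. Thus $\Omega_\fp$ is an affine space. A choice of
$\fq\in\Omega_\fp$ gives a grading
\[
\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1
=\fp^\perp\oplus(\fp\cap\fq)\oplus\fq^\perp
\]
with grading element $\xi=\xi_\fp^\fq$. For $s\in\R^\times$, let
$\Gamma_\fp^\fq(s)=\Gamma_\fq^\fp(1/s)$ be the automorphism that acts
by $s^j$ on $\fg_j$. It lies in $G^\C$, so it preserves each conjugacy
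class of parabolic subalgebras of $\fg$ \cite[\S2.1]{BDPP}. On
$\Omega_\fp$ it is the homothety with centre $\fq$ and ratio $1/s$.
For $y\in\fg_{-1}$ and $u\in\fg_1$, conjugation gives
\begin{equation}\label{eq:move}
\Gamma_\fp^{e^y\fq}(s)=e^{(1-1/s)y}\Gamma_\fp^\fq(s),\qquad
\Gamma_{e^u\fp}^{\fq}(s)=e^{(1-s)u}\Gamma_\fp^\fq(s).
\end{equation}

Throughout, the parameters $m_i$ are distinct non-zero real numbers and
\[
a_i=a_i(t)=1-t/m_i.
\]
Identities involving the $a_i$ are identities of rational functions
of $t$.

\begin{lemm}\label{th:A}
Let $\fp,\fp_1\in\Omega_\fq$ and put
$\fp_2=\Gamma_\fp^\fq(m_1/m_2)\fp_1$. Then
\[
\fp_2=\Gamma_{\fp_1}^\fq(1-m_1/m_2)\fp,\qquad
\Gamma_{\fp_1}^\fq(a_2)=\Gamma_{\fp_2}^\fq(a_1)\Gamma_\fp^\fq(a_2/a_1).
\]
\end{lemm}
\begin{proof}
If $\fp_1=e^u\fp$ then $\fp_2=e^{m_1u/m_2}\fp$, and \eqref{eq:move}
gives the first formula. It also shows that both sides of the second
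are $e^{tu/m_2}\Gamma_\fp^\fq(a_2)$.
\end{proof}

\begin{lemm}\label{th:B}
Let $\fq_1,\fq_2\in\Omega_\fp$ and
$A_i(t)=\Gamma_\fp^{\fq_i}(a_i/a_0)$, where we allow $m_0=\infty$, so
that $a_0=1$. Put
\[
\fq=(1-\lambda)\fq_1+\lambda\fq_2\in\Omega_\fp,\qquad
\lambda=\frac{1/m_2-1/m_0}{1/m_2-1/m_1}.
\]
Then $\fq=A_1(m_2)\fq_2=A_2(m_1)\fq_1$ and
$A_2=\Gamma_\fp^\fq(a_2/a_1)A_1$.
\end{lemm}
\begin{proof}
We have $a_2-a_0=\lambda(a_2-a_1)$. At $t=m_2$ this gives
$a_0/a_1=\lambda$, so $A_1(m_2)\fq_2=\fq$. The definition of $\fq$ is
symmetric in the indices $1,2$, so $A_2(m_1)\fq_1=\fq$ too. Finally,
write $\fq_2=e^y\fq_1$. By \eqref{eq:move}, the last identity reduces
to $(1-a_0/a_2)y=\lambda(1-a_1/a_2)y$.
\end{proof}

\subsection{Adapted triples}\label{sec:triples}

Fix a complementary pair $(\fp,\fq)\in M\times M^*$. An \emph{adapted
triple} $(x,h,y)$ consists of $x\in\fg_1$, $y\in\fg_{-1}$ and
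$h=[x,y]$ with $[h,x]=2x$ and $[h,y]=-2y$. We allow the zero triple.
By the graded form of the Jacobson--Morozov theorem, every
$y\in\fg_{-1}$ belongs to an adapted triple. If $y$ is a joint
eigenvector of some commuting $\R$-diagonalisable elements of $\fg_0$,
we can take $x$ to be one with the opposite eigenvalues. The same
holds with $x$ and $y$ exchanged.

Given an adapted triple, let $\fg_i^j$ be the $j$-eigenspace of $\ad h$
on $\fg_i$. The element $\nu=2\xi-h$ commutes with the triple. Since
$\ad x$ and $\ad y$ shift a grading with only three steps, the
representation theory of $\mathfrak{sl}_2$ shows that the eigenspaces
of $\ad\nu$ are as follows:
\[
\begin{array}{c|c|c|c|c}
-2&-1&0&1&2\\\hline
\rule{0pt}{2.6ex}\fg_{-1}^0&\fg_{-1}^{-1}\oplus\fg_0^1&
\fg_{-1}^{-2}\oplus\fg_0^0\oplus\fg_1^2&
\fg_0^{-1}\oplus\fg_1^1&\fg_1^0
\end{array}
\]
Here $\ad y$ restricts to isomorphisms $\fg_1^1\cong\fg_0^{-1}$ and
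$\fg_0^1\cong\fg_{-1}^{-1}$, while $(\ad y)^2\fg=\fg_{-1}^{-2}$ and
$(\ad x)^2\fg=\fg_1^2$. The Killing form pairs $\fg_i^j$ with
$\fg_{-i}^{-j}$. The Weyl element $w=e^xe^{-y}e^x\in G$ fixes $\nu$,
sends $h$ to $-h$ and agrees with $\frac12(\ad y)^2$ on $\fg_1^2$.

Call $y\in\fp^\perp$ a \emph{Richardson element} if
$[\fp,y]=\fp^\perp$. From the table,
$[\fp,y]=\fg_{-1}^{-2}\oplus\fg_{-1}^{-1}$ and
$\rank\ad y=2\dim[\fp,y]$. Hence
\[
\text{$y$ is Richardson}\iff\fg_{\pm1}^0=0\iff\rank\ad y=2\dim M.
\]
In this case we call the triple \emph{maximal}. The last condition
shows that the notion does not depend on which member of $M\cup M^*$
with $y$ in its nilradical is used.

Any other triple can be \emph{enlarged}. A non-zero $x'\in\fg_1^0$
lies in an adapted triple $(x',h',y')$ with $y'\in\fg_{-1}^0$. This
commutes with $(x,h,y)$, so the sum of the two is an adapted triple.
On $\fg_1$, the eigenvalues of $h$, $h'$ and $h+h'$ all lie in
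$\{0,1,2\}$. Passing to the sum therefore makes $\fg_1^0$ strictly
smaller, and the new $\fg_1^2$ contains the old one. Starting from a
triple that contains a given $v\in\fg_1$ and repeating, we obtain:

\begin{lemm}\label{th:max}
Each $v\in\fg_1$ lies in $\fg_1^2$ for some maximal triple. In
particular, the Richardson elements form a non-empty Zariski open
subset of $\fp^\perp$.
\end{lemm}

\begin{lemm}\label{th:pair}
Let $y\in\fg_{-1}$ and $v\in\fg_1$ with $(\ad y)^2v$ Richardson. Then
$y$ and $(\ad v)^2y$ are Richardson. Moreover, there is an adapted
triple $(x,h,y)$ for which $v\in\fg_1^2$ and $\ad v$ is injective on
$\fg_{-1}^{-1}$.
\end{lemm}
\begin{proof}
Take any adapted triple $(x,h,y)$. As $(\ad y)^2v\in\fg_{-1}^{-2}$,
the space $[\fg_0,(\ad y)^2v]=\fg_{-1}$ has only negative $h$-weights.
So the triple is maximal.

Write $v=v_2+v_1$ with $v_j\in\fg_1^j$. Since $2wv_2=(\ad y)^2v$, the
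element $v_2$ is Richardson: $[\fg_0,v_2]=\fg_1$. Comparing weights,
\[
[\fg_0^{-1},v_2]=\fg_1^1,\qquad[\fg_0^0,v_2]=\fg_1^2.
\]
Choose $n\in\fg_0^{-1}$ with $[n,v_2]=v_1$. Then $e^n$ fixes $y$ and
$\xi$ and sends $v_2$ to $v$. After conjugating the triple by $e^n$,
we may assume that $v=v_2$.

Now $v$ and $x$ both have open orbits in $(\fg_1^2)^\C$ under the
connected algebraic group with Lie algebra $(\fg_0^0)^\C$, so they are
conjugate. Thus $v$ lies in a complex $\mathfrak{sl}_2$-triple with
the same $h$. It follows that $\ad v$ is injective on vectors of
weight $-1$. It also follows that $\frac12(\ad v)^2y$ is the image of
$y$ under the Weyl element of that triple, and so is Richardson.
\end{proof}

\subsection{Nilradicals containing given elements}

\begin{prop}\label{th:flop}
Let $\fp\in M$ and let $y\in\fp^\perp$ be Richardson. Then $\fp$ is
the only member of $M$ whose nilradical contains $y$, and there is
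exactly one such member $\fp^\dagger$ of $M^*$. It depends smoothly on
$(\fp,y)$. For any adapted triple $(x,h,y)$,
\[
(\fp^\dagger)^\perp=\fg_{-1}^{-2}\oplus\fg_0^{-1},
\]
and $M$ is self-dual if and only if $\fg_1^1=0$.
\end{prop}
\begin{proof}
Put $\fp^\dagger=w\fq\in M^*$. Its nilradical is
$w\fg_1=\fg_{-1}^{-2}\oplus\fg_0^{-1}$, which contains $y$.

If $\fg_1^1=0$ then $\fp^\dagger=\fp$, so $M=M^*$. Conversely, if
$M=M^*$, there is $y_0\in\fg_{-1}$ with $(\ad y_0)^2$ injective on
$\fg_1$ \cite[Lemma~4.1]{BDPP}. Such a $y_0$ is Richardson. All
Richardson elements lie in the unique open orbit of $G_0^\C$ on
$\fg_{-1}^\C$, where $G_0^\C$ is the connected group with Lie algebra
$\fg_0^\C$. So $(\ad y)^2$ is also injective on $\fg_1$, and
$\fg_1^1=0$.

For uniqueness, we treat each simple ideal separately and so assume
$\fg$ simple. Let $\fp'\in M\cup M^*$ have $y$ in its nilradical.
Choose a complement to $\fp'$ and an adapted triple $(x',h',y)$, with
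corresponding $\xi'$ and $\nu'$. By Kostant's theorem
\cite[VIII, \S11]{Bou}, two $\mathfrak{sl}_2$-triples with the same
$y$ are conjugate under $\exp(\ker\ad y\cap\im\ad y)$. The space
$\ker\ad y\cap\im\ad y$ is the sum of the negative weight spaces of
$h'$, so it lies in $\fp'$. Changing the complement, we may therefore
assume that the two triples coincide.

Both $\nu$ and $\nu'$ now act by zero on the even weight spaces of $h$
and have eigenvalues $\pm1$ on the odd ones. In particular they
commute, and the odd part of $\fg$ is $V_+\oplus V_-$, where
$\ad\nu'=\pm\ad\nu$ on $V_\pm$. The bracket $[V_+,V_-]$ is even, but is
spanned by joint eigenvectors of $(\nu,\nu')$ with non-zero weight. So
it vanishes, and $V_++[V_+,V_+]$ is an ideal commuting with $V_-$. Thus
one of $V_\pm$ is zero and $\nu'=\pm\nu$. Hence
$\xi'=\frac12(h\pm\nu)$, which says that $\fp'$ is $\fp$ or
$\fp^\dagger$. These two are equal if $M=M^*$ and lie in different
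classes otherwise.

Finally, $(\fp,y)\mapsto\fp^\dagger$ is $G$-equivariant and the orbit
of $(\fp,y)$ is open in the bundle of nilradicals over $M$. So the map
is smooth.
\end{proof}

For subspaces in place of single elements, we have the following
criterion.

\begin{prop}\label{th:subspace}
Let $\fq\in M^*$ and let $U\subset\fq^\perp$ be a subspace. There is
$\fp'\in M$ with $U\subset\fp'^\perp$ if and only if
$U\subset(\ad x)^2\fg$ for some $x\in\fq^\perp$.
\end{prop}
\begin{proof}
Given $x$, choose $\fp\in\Omega_\fq$ and an adapted triple $(x,h,y)$.
Then $(\ad x)^2\fg=w\fg_{-1}^{-2}\subset(w\fp)^\perp$.

For the converse, we may take $U=\fq^\perp\cap\fp'^\perp$. Two
parabolic subalgebras contain a common maximal split torus
\cite[\S20]{Bor}. So there are commuting grading elements $\xi,\xi'$
whose $+1$-eigenspaces are $\fq^\perp$ and $\fp'^\perp$. Grade $\fg$
by $\xi$. Among the adapted triples with $x\in U$ and $[\xi',y]=-y$,
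choose one with $\dim\fg_1^0$ minimal. Then $h$ commutes with $\xi'$,
and $U\cap\fg_1^0=0$ since otherwise we could enlarge the triple
within this class.

As $2\xi'-h$ commutes with the triple, $w\xi'=\xi'-h$. On $\fg_1$, the
eigenvalues of $h$ are non-negative and those of $\xi'$ are at most
$1$. Hence
\[
\fq^\perp\cap(w\fp')^\perp=U\cap\fg_1^0=0,
\]
that is, $\fq+w\fp'=\fg$. The orbit of $w\fp'$ under the stabiliser of
$\fq$ is therefore open in $M$ and meets the dense invariant set
$\Omega_\fq$. So $w\fp'\in\Omega_\fq$ and $\fg_1\cap w\fp'=0$. This
means that $\xi'-h$ acts by $-1$ on $\fg_1$. Thus $h$ acts by $2$ on
$U$, and $U\subset\fg_1^2=(\ad x)^2\fg$.
\end{proof}

\section{Duality of isothermic maps}\label{sec:dual}

\subsection{Darboux transforms and companions}

Let $\Sigma$ be a connected manifold. We view a map $f:\Sigma\to M$ as
a subbundle of $\Sigma\times\fg$ and $\D f$ as a $1$-form with values
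in $\fg/f$. Locally $f=g\fp$ with $g:\Sigma\to G$, and then
$\D f\equiv\D g\,g^{-1}$. For a section $\sigma$ of $f^\perp$ it follows
that
\begin{equation}\label{eq:solder}
\D\sigma\equiv[\D f,\sigma]\mod f^\perp.
\end{equation}

An \emph{isothermic map} is a pair $(f,\eta)$ with
$\eta\in\Omega^1_\Sigma(f^\perp)$ closed. It is convenient not to
exclude $\eta=0$. By \eqref{eq:solder},
\begin{equation}\label{eq:comm}
[\D f_X,\eta_Y]\equiv[\D f_Y,\eta_X]\mod f^\perp.
\end{equation}
The \emph{quadratic form} of $(f,\eta)$ is the symmetric form
$q_f(X,Y)=(\eta_X,\D f_Y)$.

The connections $\D+t\eta$ are flat. A \emph{Darboux transform}
$\hat f=\darb_mf$, $m\in\R^\times$, is a $(\D+m\eta)$-parallel map
$\Sigma\to M^*$ that is pointwise complementary to $f$. Near a point
$o\in\Sigma$, there is exactly one for each initial value
$\hat f(o)\in\Omega_{f(o)}$. We use the word \emph{generic} for
initial values in a dense open set.

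We need the following from \cite[\S3.4, Theorem~3.10]{BDPP}. There is
a unique $\hat\eta\in\Omega^1_\Sigma(\hat f^\perp)$ such that
$\D+m\eta+m\hat\eta$ preserves $f$ and $\hat f$. The pair
$(\hat f,\hat\eta)$ is isothermic, $f=\darb_m\hat f$ and
\begin{equation}\label{eq:gauge}
\Gamma_f^{\hat f}(1-t/m)\cdot(\D+t\eta)=\D+t\hat\eta.
\end{equation}
The definition of $\hat\eta$ gives
\begin{gather}
\D f\equiv-m\hat\eta\mod f,\qquad
\D\hat f\equiv-m\eta\mod\hat f,\label{eq:swap}\\
\D\xi_f^{\hat f}=m(\hat\eta-\eta).\label{eq:dxi}
\end{gather}
A Darboux transform always carries this $1$-form. Equality of two
transforms includes equality of their $1$-forms.

\begin{defn}
A \emph{companion} of $(f,\eta)$ is a map $f'$ from $\Sigma$ to a
symmetric $R$-space for $G$ such that $\eta$ takes values in
$f'^\perp$.
\end{defn}

Thus $(f',\eta)$ is isothermic with the same flat connections as
$(f,\eta)$.

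\subsection{Regular maps and their duals}

Since $(\ad\eta_X)^2$ annihilates $f$, the element
$(\ad\eta_X)^2\D f_Y\in f^\perp$ is well defined.

\begin{defn}
An isothermic map $(f,\eta)$ is \emph{regular} if, at each point of
$\Sigma$, the element $(\ad\eta_X)^2\D f_X$ is Richardson for some
tangent vector $X$.
\end{defn}

Let $f$ be regular and fix such an $X$. Choose a complement to $f$ at
that point and represent $\D f$ in $\fg_1$. Put $y=\eta_X$ and
$v=\D f_X$ and take the triple of Lemma~\ref{th:pair}. For any other
tangent vector $Y$, \eqref{eq:comm} reads $[v,\eta_Y]=[\D f_Y,y]$. Both
$v$ and $y$ commute with $\nu$, so the right side has no component in
the $-1$-eigenspace of $\ad\nu$. Hence $\ad v$ annihilates the
$\fg_{-1}^{-1}$-component of $\eta_Y$, which must then vanish:
\begin{equation}\label{eq:inside}
\eta_Y\in\fg_{-1}^{-2}=(\ad\eta_X)^2\fg\quad\text{for all $Y$.}
\end{equation}
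Let $f^\dagger\in M^*$ be the subalgebra attached to $(f,\eta_X)$ by
Proposition~\ref{th:flop}. By \eqref{eq:inside}, its nilradical
contains every $\eta_Y$. It is the only member of $M^*$ with this
property and so is independent of $X$. Extending $X$ to a local vector
field shows that $f^\dagger$ is smooth.

Since $f^\perp$ is abelian, \eqref{eq:solder} gives, for vector fields
$X,Y$,
\[
(\ad\eta_X)^2\D f_Y=-[\eta_X,\D_Y(\eta_X)].
\]
The right side involves only $\eta$, so the same formula holds for
$f^\dagger$. Taking $Y=X$, we see that $f^\dagger$ is regular.
Moreover, representatives of $\D f_Y$ and $\D f^\dagger_Y$ differ by an
element of $\ker(\ad\eta_X)^2$. This kernel is orthogonal to all values
of $\eta$ by \eqref{eq:inside}, so $q_{f^\dagger}=q_f$.

By \eqref{eq:swap}, a Darboux transform exchanges the roles of $y$ and
$v$ up to scale. A Christoffel transform, whose definition is recalled
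in \S\ref{sec:chr}, exchanges them up to conjugation. Both therefore
preserve regularity, by Lemma~\ref{th:pair}. We have proved:

\begin{thm}\label{th:dual}
A regular isothermic map $f:\Sigma\to M$ has a unique companion
$f^\dagger:\Sigma\to M^*$, its \emph{dual}. The dual is regular,
$f^{\dagger\dagger}=f$ and $q_{f^\dagger}=q_f$. If $M$ is self-dual
then $f^\dagger=f$. All Darboux and Christoffel transforms of $f$ are
regular.
\end{thm}

For example, let $M=G_p(\R^{p+q})$ with $p\leq q$, so that $f$ is a
bundle of $p$-planes. Then $f$ is regular when, at each point, some
$\eta_X\circ\D f_X$ is an invertible endomorphism of $f$. In that case
$f^\dagger=\ker\eta_X$.

\subsection{Nondegenerate submanifolds}

Let $Z\subset M\times M^*$ be the symmetric space of complementary
pairs. An isothermic map is \emph{nondegenerate} if $q_f$ is. Then
$\dim\Sigma\leq\rank Z$, and equality is attained for every $M$
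\cite[\S6.2]{BDPP}.

\begin{prop}\label{th:nondeg}
A nondegenerate isothermic submanifold of dimension $\rank Z$ is
regular.
\end{prop}
\begin{proof}
Work at one point, with $\D f$ represented in $\fg_1$. By
\eqref{eq:comm}, the vectors $\D f_X+\eta_X$ form an abelian subspace
$U\subset\fg_1\oplus\fg_{-1}$. The Killing form pulls back to $2q_f$,
so $U$ is nondegenerate of dimension $\rank Z$. By
\cite[Proposition~6.5]{BDPP}, it is a Cartan subspace. Hence
$G_0^\C U^\C$ is dense in $(\fg_1\oplus\fg_{-1})^\C$, by
Kostant--Rallis \cite{KR}.

The elements $v+y$ of that space for which $(\ad y)^2v$ is Richardson
form a $G_0^\C$-invariant Zariski open set. It contains $x+y$ for any
maximal triple. It therefore meets $U^\C$, and so meets $U$.
\end{proof}

\section{Bianchi permutability}\label{sec:perm}

\subsection{Bianchi quadrilaterals}

Let $(f,\eta):\Sigma\to M$ be any isothermic map and let
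$(f_i,\eta_i)$, $i=1,2$, be Darboux transforms with parameters $m_i$.
Put $A_i(t)=\Gamma_f^{f_i}(a_i)$.

\begin{defn}
A \emph{Bianchi quadrilateral} on $(f;f_1,f_2)$ consists of companions
$f_i'$ of the $f_i$ and Darboux transforms $k_1=\darb_{m_2}f_1'$,
$k_2=\darb_{m_1}f_2'$ such that
\begin{equation}\label{eq:flat}
\Gamma_{f_1'}^{k_1}(a_2)A_1=\Gamma_{f_2'}^{k_2}(a_1)A_2.
\end{equation}
\end{defn}

Thus the two routes produce the same gauge transformation. By
\eqref{eq:gauge}, $k_1$ and $k_2$ then have the same $1$-form. In the
self-dual theory, $f_i'=f_i$ and \eqref{eq:flat} is
\cite[Lemma~4.7]{BDPP}.

Define $f_{12}:\Sigma\to M^*$, pointwise in the affine space
$\Omega_f$, by
\begin{equation}\label{eq:f12}
f_{12}=\frac{m_1f_2-m_2f_1}{m_1-m_2}.
\end{equation}
Lemma~\ref{th:B}, with $m_0=\infty$, gives
\begin{equation}\label{eq:two}
f_{12}=A_1(m_2)f_2=A_2(m_1)f_1,\qquad
A_2A_1^{-1}=\Gamma_f^{f_{12}}(a_2/a_1).
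\end{equation}
By \eqref{eq:gauge}, $f_{12}$ is parallel for both $\D+m_2\eta_1$ and
$\D+m_1\eta_2$. Further, $A_2A_1^{-1}$ gauges $\D+t\eta_1$ to
$\D+t\eta_2$ and extends smoothly to $t=\infty$, with value
$C=\Gamma_f^{f_{12}}(m_1/m_2)$. Divide this gauge relation by $t$ and
let $t\to\infty$ to get
\[
C\eta_1=\eta_2.
\]

Suppose that $f_1':\Sigma\to M$ is a companion of $f_1$ complementary
to $f_{12}$. Then $f_2'=Cf_1'$ is a companion of $f_2$ complementary
to $Cf_{12}=f_{12}$. So $f_{12}$ is a Darboux transform of both.
Lemma~\ref{th:A} and \eqref{eq:two} give \eqref{eq:flat} with
$k_1=k_2=f_{12}$.

Conversely, take any Bianchi quadrilateral. Multiply \eqref{eq:flat}
by $a_2$ and set $t=m_2$. The kernel of the left side is
$A_1(m_2)^{-1}k_1$ and that of the right side is $f_2$. So
$k_1=f_{12}$, and likewise $k_2=f_{12}$. In particular $f_1'$ is
complementary to $f_{12}$ and takes values in $M$. Finally,
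\eqref{eq:flat} determines $f_2'$ from $f_1'$. This proves:

\begin{thm}\label{th:quad}
The Bianchi quadrilaterals on $(f;f_1,f_2)$ correspond bijectively to
the companions $f_1':\Sigma\to M$ of $f_1$ that are complementary to
$f_{12}$. In each of them,
\[
f_2'=\Gamma_f^{f_{12}}(m_1/m_2)f_1',\qquad
f_{12}=\darb_{m_2}f_1'=\darb_{m_1}f_2'.
\]
\end{thm}

We have $Cf_1=f_2$. So, for self-dual $M$, the choice $f_1'=f_1$
recovers \cite[Theorem~4.8]{BDPP}.

\subsection{Permutability for regular maps}

\begin{defn}
Let $f:\Sigma\to M$ be regular. An \emph{inner Darboux transform}
$\inn_mf$ is a Darboux transform $\darb_mf^\dagger$, that is, a
$(\D+m\eta)$-parallel map $\Sigma\to M$ complementary to $f^\dagger$.
\end{defn}

By Theorem~\ref{th:dual}, $\inn_mf$ is regular, and $\inn_m=\darb_m$
when $M$ is self-dual.

\begin{thm}\label{th:main}
Let $M$ be any symmetric $R$-space and $f:\Sigma\to M$ a regular
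isothermic map, for instance a nondegenerate isothermic submanifold of
maximal dimension. Let $f_i=\inn_{m_i}f$, $i=1,2$, with $f_1^\dagger$
complementary to $f_2$. Then the map $f_{12}:\Sigma\to M$ defined by
\eqref{eq:f12} in $\Omega_{f^\dagger}$ is a regular isothermic map and
\[
f_{12}=\inn_{m_2}f_1=\inn_{m_1}f_2.
\]
Moreover,
\[
\Gamma_{f_1^\dagger}^{f_{12}}(a_2)\Gamma_{f^\dagger}^{f_1}(a_1)=
\Gamma_{f_2^\dagger}^{f_{12}}(a_1)\Gamma_{f^\dagger}^{f_2}(a_2).
\]
\end{thm}
\begin{proof}
We apply Theorem~\ref{th:quad} to $(f^\dagger;f_1,f_2)$. The
automorphism $A_1(m_2)$ multiplies $\eta_1$ by a non-zero scalar. It
therefore fixes $f_1^\dagger$, by uniqueness of the dual, and it sends
$f_2$ to $f_{12}$. So $f_1^\dagger$ is complementary to $f_2$ if and
only if it is complementary to $f_{12}$, and we may take
$f_1'=f_1^\dagger$. Then $f_2'$ is a companion of $f_2$ with values in
$M^*$ and so equals $f_2^\dagger$.
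\end{proof}

\subsubsection{Example: curves in $\R P^n$}

Let $f$ be spanned by $\psi(s)\in\R^{n+1}$ and write
$\eta=\psi\otimes\alpha\,\D s$, where $\alpha$ is a covector with
$\alpha(\psi)=0$. Regularity means that $\alpha(\psi')\neq0$, and
$f^\dagger=\ker\alpha$. The curve $f_i$ is spanned by a solution of
$\psi_i'=-m_i\theta_i\psi$, where $\theta_i=\alpha(\psi_i)\neq0$. One
finds
\[
\eta_1=\psi_1\otimes
\frac{\theta_1\alpha'-\theta_1'\alpha}{m_1\theta_1^2}\,\D s,
\]
so the hypothesis of Theorem~\ref{th:main} is
$(\theta_2/\theta_1)'\neq0$. The fourth curve is spanned by
$\chi=m_1\psi_2-m_2(\theta_2/\theta_1)\psi_1$, and indeed
$\chi'=-m_2(\theta_2/\theta_1)'\psi_1=-m_2\eta_1(\partial_s)\chi$.

\subsection{Cubes}

\begin{thm}\label{th:cube}
Let $f:\Sigma\to M$ be regular and let $f_i=\inn_{m_i}f$,
$1\leq i\leq n$, have generic initial values at $o\in\Sigma$. Then,
near $o$, there are regular isothermic maps $f_I$ into $M$, indexed by
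the subsets $I\subset\{1,\dots,n\}$, with $f_\emptyset=f$,
$f_{\{i\}}=f_i$ and
\[
f_{I\cup\{i\}}=\inn_{m_i}f_I\quad\text{for all $i\notin I$.}
\]
Each $2$-face of this cube is a quadrilateral as in
Theorem~\ref{th:main}.
\end{thm}
\begin{proof}
We construct $(f_I,\eta_I)$ by induction on $|I|$, together with gauge
transformations $\Phi_I(t)$ that take $\D+t\eta$ to $\D+t\eta_I$ and
are defined for $t\notin\{m_j:j\in I\}$. We start with
$\Phi_\emptyset=1$ and require, for every $i\in I$,
\begin{equation}\label{eq:ind}
f_I=\Phi_{I\setminus i}(m_i)f_i,\qquad
\Phi_I=\Gamma_{f_{I\setminus i}^\dagger}^{f_I}(a_i)\Phi_{I\setminus i}.
\end{equation}

Suppose this done for smaller sets and choose $i\in I$. The map
$k=\Phi_{I\setminus i}(m_i)f_i$ is
$(\D+m_i\eta_{I\setminus i})$-parallel. The data indexed by
$I\setminus i$ depend smoothly on the initial values and do not
involve $f_i(o)$. It is therefore a dense open condition that $k$ be
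complementary to $f_{I\setminus i}^\dagger$ at $o$. Impose it. Then
$k=\inn_{m_i}f_{I\setminus i}$ near $o$, and we define $f_I$ and
$\Phi_I$ by \eqref{eq:ind}.

Let $j\in I$ be another index and $J=I\setminus\{i,j\}$. By induction,
\[
k=\Gamma_{f_J^\dagger}^{f_{J\cup j}}(1-m_i/m_j)f_{J\cup i}.
\]
By \eqref{eq:two} and the proof of Theorem~\ref{th:main}, that theorem
applies to $(f_J;f_{J\cup j},f_{J\cup i})$, with fourth map $k$. Its
conclusions, with \eqref{eq:two}, give \eqref{eq:ind} for the index
$j$.
\end{proof}

\subsection{Christoffel and Darboux transforms}\label{sec:chr}

Fix a complementary pair $(\fp_0,\fp_\infty)\in M\times M^*$, use it to
grade $\fg$ and put $\Gamma=\Gamma_{\fp_0}^{\fp_\infty}$. Let
$f=e^F\fp_0$ be isothermic, with $F:\Sigma\to\fg_1$. If $F^c$ is a
$\fg_{-1}$-valued primitive of the $\fg_{-1}$-component of $\eta$, then
$\eta=e^F\D F^c$. The \emph{Christoffel transform} is
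$f^c=e^{F^c}\fp_\infty$, with $\eta^c=e^{F^c}\D F$. The gauge
transformation $\Gamma^c(t)=e^{F^c}\Gamma(t)e^{-F}$ takes $\D+t\eta$
to $\D+t\eta^c$ \cite[\S3.2, Lemma~3.13]{BDPP}.

Suppose that $f$ is regular and that $\hat f=\inn_mf$ has the form
$e^{\hat F}\fp_0$. As $f^\dagger$ is complementary to $\hat f$, we can
write $f^\dagger=e^{\hat F}e^Y\fp_\infty$ with $Y:\Sigma\to\fg_{-1}$.
Then $\xi_{f^\dagger}^{\hat f}=-e^{\hat F}(\xi+Y)$ has
$\fg_{-1}$-component $-Y$. By \eqref{eq:dxi},
\[
\hat F^c=F^c-Y/m
\]
defines a Christoffel transform $\hat f^c$ of $\hat f$. Let
$\hat\Gamma^c(t)$ be its gauge transformation.

On the other hand,
$k=\Gamma^c(m)\hat f=e^{F^c}e^{m(\hat F-F)}\fp_0$ is
$(\D+m\eta^c)$-parallel and complementary to $f^c$. So
$k=\darb_mf^c$. With $a=1-t/m$, we compute
\begin{align*}
\Gamma_{f^c}^k(a)\Gamma^c(t)
&=e^{F^c}\Gamma(1/a)e^{-t(\hat F-F)}\Gamma(t)e^{-F}
=e^{F^c}\Gamma(t/a)e^{-\hat F},\\
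\hat\Gamma^c(t)\Gamma_{f^\dagger}^{\hat f}(a)
&=e^{\hat F^c}\Gamma(t)e^{tY/m}\Gamma(1/a)e^{-\hat F}
=e^{F^c}\Gamma(t/a)e^{-\hat F}.
\end{align*}
Hence $k:\Sigma\to M$ and $\hat f^c:\Sigma\to M^*$ have the same
$1$-form, and $k=(\hat f^c)^\dagger$. Writing
$\mathcal{C}f=(f^c)^\dagger:\Sigma\to M$, we conclude:

\begin{thm}\label{th:chr}
Let $f:\Sigma\to M$ be regular and $\hat f=\inn_mf$, both
complementary to $\fp_\infty$. For each Christoffel transform of $f$
there is one of $\hat f$ such that
$\mathcal{C}\hat f=\inn_m\mathcal{C}f$.
\end{thm}

\subsection{Hexagons}

Now let $f:\Sigma\to M$ be an arbitrary isothermic map, with Darboux
transforms $f_i=\darb_{m_i}f$, $i=1,2$. Let $m_0$ be a third parameter
and $r:\Sigma\to M$ a $(\D+m_0\eta)$-parallel map complementary to
$f_1$ and $f_2$. In this subsection, put
\[
A_i(t)=\Gamma_r^{f_i}(a_i/a_0),\qquad
f_{i0}=A_i(\infty)f=\Gamma_r^{f_i}(m_0/m_i)f.
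\]
Lemma~\ref{th:A}, applied to $r,f\in\Omega_{f_i}$, gives
\[
f_{i0}=\Gamma_f^{f_i}(1-m_0/m_i)r,\qquad
A_i=\Gamma_{f_i}^{f_{i0}}(a_0)\Gamma_f^{f_i}(a_i).
\]
So $f_{i0}=\darb_{m_0}f_i$, and $A_i$ gauges $\D+t\eta$ to
$\D+t\eta_{i0}$.

By Lemma~\ref{th:B}, $k=A_1(m_2)f_2$ equals $A_2(m_1)f_1$. It is
therefore parallel for both $\D+m_2\eta_{10}$ and $\D+m_1\eta_{20}$.
The same lemma gives $A_2=\Gamma_r^k(a_2/a_1)A_1$, whence
$f_{20}=\Gamma_r^k(m_1/m_2)f_{10}$. If $k$ is complementary to
$f_{10}$, it is thus complementary to $f_{20}$ also, and
Lemma~\ref{th:A} yields
\[
\Gamma_{f_{10}}^k(a_2)A_1=\Gamma_{f_{20}}^k(a_1)A_2.
\]
So $k=\darb_{m_2}f_{10}=\darb_{m_1}f_{20}$, with the same $1$-form.

We can also start from any chain $f,f_1,f_{10},k$ of Darboux
transforms with parameters $m_1,m_0,m_2$. Put
$r=\Gamma_f^{f_1}(1-m_0/m_1)^{-1}f_{10}$, which is complementary to
$f_1$, and $f_2=A_1(m_2)^{-1}k$. These are parallel for $\D+m_0\eta$
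and $\D+m_2\eta$ respectively. The argument above applies as soon as
$f_2$ is complementary to $f$ and $r$, which is a dense open condition
on the initial value of $k$. We arrive at:

\begin{thm}\label{th:hex}
Let $f$ be any isothermic map into any symmetric $R$-space, and let
$f_1=\darb_{m_1}f$ and $f_{10}=\darb_{m_0}f_1$. For a generic
$k=\darb_{m_2}f_{10}$ there are locally, by algebraic operations alone,
transforms $f_2=\darb_{m_2}f$ and $f_{20}=\darb_{m_0}f_2$ such that
$k=\darb_{m_1}f_{20}$.
\end{thm}

\section{The limits of permutability}\label{sec:limits}

\subsection{Maps of tube type}

\begin{defn}
A map $f:\Sigma\to M$ is of \emph{tube type} if, for each $o\in\Sigma$
and some $\fq\in\Omega_{f(o)}$, there is $x\in\fq^\perp$ such that
$\D f(T_o\Sigma)$ lies in $(\ad x)^2\fg$ modulo $f(o)$.
\end{defn}

The choice of $\fq$ is immaterial, since $\exp f(o)^\perp$ acts
trivially on $\fg/f(o)$. The condition holds for all curves, for all
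maps into a self-dual space (Proposition~\ref{th:flop}) and, by
Theorem~\ref{th:dual} and Proposition~\ref{th:subspace} applied to a
Darboux transform, for all regular maps.

\begin{thm}\label{th:tube}
Let $f:\Sigma\to M$ be isothermic and $f_1=\darb_{m_1}f$.
\begin{enumerate}
\item If there is a Bianchi quadrilateral on $(f;f_1,f_2)$ for some
$f_2$, then $f$ is of tube type.
\item If $f$ is of tube type then, near each point of a dense open
subset of $\Sigma$, there is a Bianchi quadrilateral on $(f;f_1,f_2)$
for every $m_2\neq m_1$ and generic $f_2=\darb_{m_2}f$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:swap} and Proposition~\ref{th:subspace}, $f$ is of tube
type if and only if, at each point, the image of $\eta_1$ lies in
$\fp^\perp$ for some $\fp\in M$. With Theorem~\ref{th:quad}, this
gives (1).

For (2), we must choose $\fp$ smoothly. The linear maps
$\R^{\dim\Sigma}\to\fg$ with image in some $\fp^\perp$ form a
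semialgebraic set. By semialgebraic choice and stratification
\cite{BCR}, this set is a finite union of submanifolds, on each of
which $\fp$ can be chosen as a smooth function. In a chart, $\eta_1$ is
a map into this set. The preimages of the submanifolds are locally
closed and finite in number, so their interiors have dense union. On
that union we obtain a smooth companion $f_1'$ with values in $M$. It
is locally complementary to $f_{12}=\Gamma_f^{f_1}(1-m_2/m_1)f_2$ for
generic $f_2$, and Theorem~\ref{th:quad} applies.
\end{proof}

\subsection{Companions cannot be omitted}

One might hope that $f_1$ and $f_2$ themselves have a common Darboux
transform, even though \eqref{eq:flat} must then fail. This too is
false.

\begin{thm}\label{th:no}
Let $\fg$ be simple and $M$ non-self-dual. Let $f:\Sigma\to M$ be
isothermic with $q_f\neq0$ at $o$, let $f_1=\darb_{m_1}f$ and let
$m_2\neq\pm m_1$. Then, for generic $f_2=\darb_{m_2}f$, there is no
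$(\hat f,\hat\eta)$ near $o$ with
$\hat f=\darb_{m_2}f_1=\darb_{m_1}f_2$.
\end{thm}

We leave open the cases $m_2=-m_1$ and $q_f=0$.

We first identify the generic condition. Fix a complementary pair. For
a Richardson element $z\in\fg_{-1}$, put
$N_z=\fg_1\cap\ker(\ad z)^2$. This is $\fg_1^1$ for any adapted triple
$(x,h,z)$, and it is non-zero by Proposition~\ref{th:flop}. For
$v\in\fg_1$, the operator $\ad[v,z]$ agrees with $\ad v\circ\ad z$ on
$\fg_1$, so it maps $\fg_1$ into $[\fg_0,v]$.

\begin{lemm}\label{th:generic}
Let $\fg$ be simple and $M$ non-self-dual. Let $v\in\fg_1$ and
$y\in\fg_{-1}$ with $(v,y)\neq0$. There is a non-empty Zariski open set
of Richardson elements $z$ such that:
\begin{enumerate}
\item no two eigenvalues of $\ad[v,z]$ on $[\fg_0,v]$, equal or not,
have sum zero;
\item $(y,[v,[z,N_z]])\neq0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Condition (1) is Zariski open on $\fg_{-1}$. Condition (2) is Zariski
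open on the Richardson elements, where $N_z$ has constant dimension.
So it is enough to satisfy them separately. For (1), take $z$ in an
adapted triple with $v$: the eigenvalues then lie in $\{1,2\}$.

Suppose that (2) fails for every Richardson $z$. Then $[v,y]$ is
orthogonal to the span $I$ of all the spaces $[z,N_z]=\fg_0^{-1}$. This
span is invariant under $\exp\fg_0$ and lies in $[\fg_0,\fg_0]$. It is
therefore a semisimple ideal of the reductive algebra $\fg_0$, and
$\fg_0=I\oplus I'$ with $I'$ the centraliser of $I$.

Use Lemma~\ref{th:max} to choose a maximal triple with $[h,v]=2v$, and
write $h=h_I+h'$ accordingly. On $I'$, the operator $\ad h$ is
trace-free with eigenvalues in $\{0,1\}$, so it vanishes. Thus $h'$ is
central in $\fg_0$. The element $h_I$ has real eigenvalues on $I$ and
hence on $\fg_1$, so the same is true of $h'=h-h_I$. Since $\fg$ is
simple, $\fg_1$ is an irreducible $\fg_0$-module, and $h'$ acts on it
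by a real scalar $\kappa$. As $h_I$ is trace-free on $\fg_1$,
\[
\kappa\dim\fg_1=2\dim\fg_1^2+\dim\fg_1^1<2\dim\fg_1.
\]
But now $0=(h_I,[v,y])=([h_I,v],y)=(2-\kappa)(v,y)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no}]
Work at $o$ and grade $\fg$ by $(f,f_1)$. Choose $X$ with
$q_f(X,X)\neq0$. Put $y=\eta_X$ and let $v\in\fg_1$ represent
$\D f_X$. Write $f_2=e^zf_1$ and take $z$ as in
Lemma~\ref{th:generic}.

Suppose that $\hat f$ exists, and write $\hat f=e^uf$ with
$u\in\fg_1$. At each vertex of the quadrilateral, \eqref{eq:swap} gives
two expressions for the derivative. At $f$ and $f_1$ they yield
\[
m_1\eta_1(X)=-v,\qquad m_2\eta_2(X)=-e^zv,\qquad
m_2\hat\eta_X=m_1e^uy.
\]
At $\hat f$ and $f_2$ they yield $m_2\eta_1\equiv m_1\eta_2$ modulo
$\hat f$ and $m_2\eta\equiv m_1\hat\eta$ modulo $f_2$. With
$\gamma=e^{-u}e^z$ and $c=(m_2/m_1)^2$, these become
\begin{equation}\label{eq:close}
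\gamma v\equiv cv\mod f,\qquad\gamma^{-1}y\equiv cy\mod f_1.
\end{equation}

Take an adapted triple $(x,h,z)$ and write $N=N_z$. The sum $\fs$ of
the non-negative eigenspaces of $\ad\nu$ is a graded subalgebra that
contains $\fg_1$ and $z$. It preserves the top eigenspace
$N\oplus[z,N]$, which we identify with $N\oplus N$ using $\ad z$. On
this space, for $b\in\fg_1$,
\[
\ad z=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\ad b=\begin{pmatrix}0&\rho(b)\\0&0\end{pmatrix},\qquad
\rho(b)=\ad b\circ\ad z|_N.
\]
The upper right block of any element of $\fs$ is $\rho$ of its
$\fg_1$-component. Put $W=1-\rho(u)$ and $R=\rho(v)$. Then
\[
\gamma=\begin{pmatrix}W&W-1\\1&1\end{pmatrix},\qquad
\gamma^{-1}=\begin{pmatrix}1&1-W\\-1&W\end{pmatrix}.
\]
Since $\hat f$ and $f_2$ are complementary, $\gamma\fg_1\cap f=0$. So
$W$ is invertible.

Compute the upper right block of
$\ad(\gamma v)=\gamma(\ad v)\gamma^{-1}$ using the first congruence in
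\eqref{eq:close}, and pair the second congruence with $N$. With
$\phi=(y,\cdot)|_N$, the results are
\[
WRW=cR,\qquad\phi W=c\phi.
\]
The first gives $WR^2=cRW^{-1}R=R^2W$.

Let $N'=RN\subset[\fg_0,v]$. By Lemma~\ref{th:generic}(1), $R$ is
invertible on $N'$. So $N'=R^2N$, and $W$ preserves $N'$. The same
condition shows that $R|_{N'}$ is a polynomial in its square. Hence $W$
commutes with $R$ on $N'$, and $W^2=c$ there. By
Lemma~\ref{th:generic}(2), $\phi$ is non-zero on $N'$, where
$c\phi=\phi W^2=c^2\phi$. Thus $c=1$, contrary to hypothesis.
\end{proof}

\subsection{Example: a surface with no Bianchi quadrilaterals}

Let $M=G_3(\R^7)$, for which $\rank Z=3$. Split $\R^7$ into subspaces
with bases $e_1,e_2,e_3$ and $\epsilon_1,\dots,\epsilon_4$, and let
$\fp_0,\fp_\infty$ be their stabilisers. For $s\in\R^2$, define
$F(s)\in\fp_\infty^\perp$ and $F^c(s)\in\fp_0^\perp$ by
\begin{align*}
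F(s)e_i&=s_i\epsilon_i\quad(i=1,2),&
F(s)e_3&=s_1\epsilon_3+s_2\epsilon_4,\\
F^c(s)\epsilon_i&=s_ie_i\quad(i=1,2),&
F^c(s)\epsilon_3&=F^c(s)\epsilon_4=0.
\end{align*}
Both $F(s)F^c(s')$ and $F^c(s')F(s)$ are symmetric in $s,s'$, so
$[\D F\wedge\D F^c]=0$. Thus $f=e^F\fp_0$ is isothermic with
$\eta=e^F\D F^c$ \cite[Proposition~3.3]{BDPP}. Its quadratic form is a
non-zero multiple of $\D s_1^2+\D s_2^2$, so it is nondegenerate.

View $f$ as a bundle of $3$-planes. The images of the maps $\D f_X$
span the $4$-dimensional space $\R^7/f$. However, every element of
$(\ad x)^2\fg$ has its image in $\im x$, which has dimension at most
$3$. So $f$ is not of tube type on any open set, and it has no Bianchi
quadrilaterals, by Theorem~\ref{th:tube}.

Giving up \eqref{eq:flat} does not help. The $\D f_X$ have no common
kernel. For any Darboux transform $f_i$, both the span of the images
of the $\eta_i(X)$ and their common kernel therefore equal $f_i$. A
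companion is a bundle of subspaces lying between these two, so $f_i$
is its own only companion. By Theorem~\ref{th:no}, for
$m_2\neq\pm m_1$ and generic $f_2$, no companions of $f_1$ and $f_2$
have a common Darboux transform with parameters $m_2$ and $m_1$. Thus
nondegeneracy cannot replace regularity in Theorem~\ref{th:main}, even
in dimension $\rank Z-1$.

\begin{rem}
In the self-dual case, Bianchi quadrilaterals are also dressing
transforms of curved flats in $Z$ \cite[Theorem~5.10]{BDPP}, and
\cite[Remark~5.11]{BDPP} asks what these transforms do in the other
cases. They require a height one parabolic subalgebra $\fr<\fg^\C$
complementary to $\tau\fr$, where $\tau=\Gamma_\fp^\fq(-1)$. For $\fg$
simple and $M$ non-self-dual, there is no such $\fr$.

Indeed, the grading element $\zeta$ of $(\fr,\tau\fr)$ would satisfy
$\tau\zeta=-\zeta$, so $\sigma=e^{i\pi\zeta}$ would commute with
$\tau$. Restrict to a simple ideal of $\fg^\C$ in which $\zeta\neq0$.
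There $\sigma$ preserves the centre $\C\xi$ of the fixed algebra of
$\tau$, so $\sigma\xi=\pm\xi$. The plus sign gives $[\zeta,\xi]=0$ and
hence $\tau\zeta=\zeta$, which is impossible. The minus sign makes $M$
self-dual.
\end{rem}

\end{document}
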